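\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\loglap}{L_{\Delta}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Universal inequalities for nonlocal Dirichlet eigenvalues]{Universal inequalities for the Dirichlet eigenvalues of the fractional and the logarithmic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove universal inequalities of Harrell--Stubbe type, with optimal constants, for the Dirichlet eigenvalues of the fractional Laplacian $(-\Delta)^s$ of every order $s\in(0,1]$ and for those of the logarithmic Laplacian, which governs the limit $s\to0^+$. They hold on all open sets of finite measure in every dimension. They say that the quotient of the Riesz mean of order $\gamma\ge3$ by its Weyl term increases strictly to one. As a consequence, each eigenvalue is bounded in terms of the lower ones, with the growth rate of Weyl's law and with explicit constants that remain meaningful as $s\to0^+$. We also show that, unlike for the Laplacian, the order $\gamma=2$ is not admissible in general: Yang's inequality fails on a finite union of intervals, both for the logarithmic Laplacian and for all small $s$. The main idea is to add a mass to the symbol and to treat it as one more frequency variable.
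\end{abstract}

\maketitle

{\footnotesize
\textit{Keywords:} Fractional Laplacian, logarithmic Laplacian, universal inequalities, Riesz means.

\textit{MSC2020:} 35P15, 35R11, 47A75.
}

\section{Introduction}

A large part of the spectral theory of the Dirichlet Laplacian has been carried over to nonlocal operators, see the survey \cite{Fr}. The model case is the fractional Laplacian $(-\Delta)^s$, $s\in(0,1]$, whose Fourier symbol is $|\xi|^{2s}$. If $\Omega\subset\R^N$ is a nonempty open set of finite measure, then the problem
\begin{equation}\label{problem}
(-\Delta)^s\phi=\lambda\phi\quad\text{in }\Omega,\qquad \phi=0\quad\text{in }\R^N\setminus\Omega
\end{equation}
has eigenvalues $0<\lambda_{1,s}\le\lambda_{2,s}\le\dots$, repeated according to multiplicity. Their behavior for small $s$ is described by the logarithmic Laplacian $\loglap$ of Chen and Weth \cite{CW}, the operator with symbol $2\log|\xi|$. Let $\lambda_{1,L}\le\lambda_{2,L}\le\dots$ be its Dirichlet eigenvalues. Feulefack, Jarohs and Weth \cite[Theorem 1.1(i)]{FJW} proved that
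\begin{equation}\label{expansion}
\lambda_{k,s}=1+s\lambda_{k,L}+o(s)\qquad\text{as }s\to0^+
\end{equation}
for every $k\in\N$ if $\Omega$ is bounded and has Lipschitz boundary. This expansion concerns one set and one index at a time. Here we look for laws that the spectrum obeys as a whole, whatever $\Omega$ and $s$ are.

For the Laplacian such laws are known as universal inequalities, and their study goes back to Payne, P\'olya and Weinberger \cite{PPW}. A strong form reads
\begin{equation}\label{HS}
\sum_k(z-\lambda_{k,1})_+^\gamma\le\frac{2\gamma}{N}\sum_k(z-\lambda_{k,1})_+^{\gamma-1}\lambda_{k,1}\qquad\text{for }z\in\R,\ \gamma\ge2.
\end{equation}
The case $\gamma=2$ is Yang's inequality \cite{Ya}, and the general case is due to Harrell and Stubbe \cite{HS1}. The constant is exactly the one dictated by Weyl's law. For this reason \eqref{HS} is equivalent to a monotonicity formula for Riesz means \cite{HH}, and it yields bounds with the correct growth in $k$, such as the bound $\lambda_{k+1,1}\le(1+\frac4N)k^{2/N}\lambda_{1,1}$ of Cheng and Yang \cite{CY}.

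For $s<1$, the commutator identities behind \eqref{HS} produce the weights $\int|\xi|^{2s-2}|\hat\phi_k|^2\,d\xi$, which depend on the eigenfunctions $\phi_k$. For $s=\frac12$ and $N\ge2$, Harrell and Y{\i}ld{\i}r{\i}m Yolcu \cite{HY} estimated these weights and obtained the weighted inequality
\[
(N-1)\sum_k\lambda_{k,1/2}^{-1}(z-\lambda_{k,1/2})_+^2\le2\sum_k(z-\lambda_{k,1/2})_+ ;
\]
see also \cite{CZ} for certain rational orders. Bounds that involve the volume of $\Omega$ are available for all $s$ and for $\loglap$, see \cite{La,LW,CV}. However, we are not aware of an inequality of the form \eqref{HS} with the sharp constant for any $s\in(0,1)$, or for the logarithmic Laplacian.

We have two goals. The first is to prove such inequalities for all $s$ and for $\loglap$ when $\gamma\ge3$. The second is to show that the restriction on $\gamma$ cannot be dropped, because the analogue of Yang's inequality is false for small orders.

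The eigenvalue problems are understood in the weak sense. Let $\cH^s_0(\Omega)$ be the closure of $C^\infty_c(\Omega)$ with respect to the norm whose square is
\[
\int_{\R^N}(1+|\xi|^2)^s|\hat u|^2\,d\xi\quad\text{if }s\in(0,1],\qquad\int_{\R^N}\log(e+|\xi|)|\hat u|^2\,d\xi\quad\text{if }s=0 .
\]
Then $\lambda_{k,s}$ and $\lambda_{k,L}$ are the eigenvalues of the forms $\int|\xi|^{2s}|\hat u|^2\,d\xi$ on $\cH^s_0(\Omega)$ and $\int2\log|\xi|\,|\hat u|^2\,d\xi$ on $\cH^0_0(\Omega)$. For bounded Lipschitz sets these spaces consist of all functions of finite norm that vanish outside $\Omega$, so our definitions agree with those of \cite{CW,FJW}. The Riesz means and their Weyl terms are
\begin{align*}
R_{\gamma,s}(z)&=\sum_k(z-\lambda_{k,s})_+^\gamma,& W_{\gamma,s}(z)&=\frac{|\Omega|}{(2\pi)^N}\int_{\R^N}(z-|\xi|^{2s})_+^\gamma\,d\xi,\\
R_{\gamma,L}(z)&=\sum_k(z-\lambda_{k,L})_+^\gamma,& W_{\gamma,L}(z)&=\frac{|\Omega|}{(2\pi)^N}\int_{\R^N}(z-2\log|\xi|)_+^\gamma\,d\xi .
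\end{align*}
By scaling, $W_{\gamma,s}(z)$ is a multiple of $z_+^{\gamma+\frac N{2s}}$ and $W_{\gamma,L}(z)$ is a multiple of $e^{Nz/2}$. Our main result is the following.

\begin{thm}\label{main}
Let $N\ge1$, let $\Omega\subset\R^N$ be a nonempty open set of finite measure, and let $s\in(0,1]$ and $\gamma\ge3$.
\begin{enumerate}
\item[(i)] For every $z>\lambda_{1,s}$,
\begin{equation}\label{main-frac}
\sum_k(z-\lambda_{k,s})_+^\gamma<\frac{2s\gamma}{N}\sum_k(z-\lambda_{k,s})_+^{\gamma-1}\lambda_{k,s}.
\end{equation}
\item[(ii)] For every $z>\lambda_{1,L}$,
\begin{equation}\label{main-log}
\sum_k(z-\lambda_{k,L})_+^\gamma<\frac{2\gamma}{N}\sum_k(z-\lambda_{k,L})_+^{\gamma-1}.
\end{equation}
\item[(iii)] The quotients $R_{\gamma,s}/W_{\gamma,s}$ and $R_{\gamma,L}/W_{\gamma,L}$ are strictly increasing on $[\lambda_{1,s},\infty)$ and $[\lambda_{1,L},\infty)$, respectively, and they tend to $1$ at infinity.
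\item[(iv)] There is no such set $\Omega$ for which the constant in \eqref{main-frac} or in \eqref{main-log} can be lowered.
\end{enumerate}
\end{thm}

In view of \eqref{HS} one might expect the same statement for $\gamma=2$. Our second result shows that it is false.

\begin{thm}\label{counter}
Let $N=1$. There exist a finite union $\Omega$ of bounded open intervals with disjoint closures and a number $s_0>0$ such that
\begin{equation}\label{counter-log}
\sum_{k=1}^3(\lambda_{4,L}-\lambda_{k,L})^2>4\sum_{k=1}^3(\lambda_{4,L}-\lambda_{k,L})
\end{equation}
and
\begin{equation}\label{counter-frac}
\sum_{k=1}^3(\lambda_{4,s}-\lambda_{k,s})^2>4s\sum_{k=1}^3(\lambda_{4,s}-\lambda_{k,s})\lambda_{k,s}\qquad\text{for all }s\in(0,s_0).
\end{equation}
\end{thm}

\begin{remark}
Thus $3$ is the smallest integer order for which Theorem~\ref{main} holds in the stated generality. We have not determined the smallest admissible real order. We also do not know whether $\gamma=2$ is admissible when $N\ge2$, or when $s$ is close to $1$.
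\end{remark}

Theorem~\ref{main} gives explicit bounds for individual eigenvalues. We write $\bar\lambda_{j,s}$ and $\bar\lambda_{j,L}$ for the arithmetic means of the first $j$ eigenvalues.

\begin{cor}\label{cor-growth}
Let $\Omega$ and $s$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[(i)] For $1\le j\le k$,
\[
\lambda_{k+1,s}\le\Bigl(1+\frac{6s}{N}\Bigr)\Bigl(\frac kj\Bigr)^{\frac{2s}N}\bar\lambda_{j,s}\qquad\text{and}\qquad\lambda_{k+1,L}\le\bar\lambda_{j,L}+\frac2N\log\frac kj+\frac6N .
\]
\item[(ii)] For $\gamma=2$, inequalities \eqref{main-frac} and \eqref{main-log} hold with the larger constants $\frac{6s}N$ and $\frac6N$.
\item[(iii)] The function $t\mapsto t^{\frac N{2s}}\sum_ke^{-t\lambda_{k,s}}$ is strictly decreasing on $(0,\infty)$.
\end{enumerate}
\end{cor}

\begin{remark}
The proof of \eqref{expansion} in \cite{FJW} starts from a bound $\lambda_{k,s}\le1+Cs$ with an unspecified constant $C=C(N,\Omega,k)$. Part (i) makes the dependence on $k$ explicit and reduces the dependence on $\Omega$ to the first eigenvalue:
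\[
\frac1s\log\frac{\lambda_{k+1,s}}{\lambda_{1,s}}\le\frac2N\log k+\frac6N\qquad\text{for all }k\in\N,\ s\in(0,1].
\]
By Weyl's law, the coefficient of $\log k$ is optimal for every $\Omega$.
\end{remark}

The proof also covers the relativistic operators and the logarithmic Schr\"odinger operator. Since these are not homogeneous, the natural statement concerns dilations of the set.

\begin{cor}\label{cor-mass}
Let $\Omega$ and $s$ be as in Theorem~\ref{main}, let $m>0$, and let $\Lambda_k(\Omega)$ be the Dirichlet eigenvalues of $(m^2-\Delta)^s$ or of $\log(m^2-\Delta)$ in $\Omega$. Then, for every $z\in\R$, the function $t\mapsto|t\Omega|^{-1}\sum_k(z-\Lambda_k(t\Omega))_+^3$ is nondecreasing on $(0,\infty)$.
\end{cor}

Let us describe the method. The sum rules of Harrell and Stubbe \cite{HS1,HS2} can be obtained by differentiating twice the identity which says that a translation in frequency space does not change the spectrum. We keep this idea. We also keep their way of comparing a difference quotient with the mean of two derivatives, and Stubbe's use of monotonicity to reach the semiclassical limit \cite{St}. Our new step is to replace $|\xi|$ by $(|\xi|^2+m^2)^{1/2}$ and to differentiate in all $N+1$ variables $(\xi,m)$. The unknown weights then become the derivatives of the eigenvalues with respect to $m$, so they can be removed by integrating in $m$. This integration raises the order from $2$ to $3$.

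The remaining sections are arranged as follows. Section~\ref{sec-setting} introduces the operators with mass and records the Weyl asymptotics. In Section~\ref{sec-second} we estimate the second variation of the cubic Riesz mean, and in Section~\ref{sec-mass} we deduce a monotonicity formula in the mass. Section~\ref{sec-counter} contains the counterexample for the logarithmic Laplacian, which comes from a perturbation of a conformally equivalent operator on the circle. The results stated above are assembled in Section~\ref{sec-completion}. The appendix recalls two formulas from perturbation theory.

\medskip
\textbf{Notation.} Functions are complex-valued. Those defined on $\Omega$ are extended by zero. The Fourier transform $u\mapsto\hat u$ is unitary on $L^2(\R^N)$, and $\langle u,v\rangle=\int u\bar v$ and $\|u\|$ are the scalar product and the norm of $L^2$. We write $t_+=\max\{t,0\}$.

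\section{Operators with mass and Weyl asymptotics}\label{sec-setting}

In Sections~\ref{sec-setting}--\ref{sec-mass} we fix a nonempty open set $\Omega\subset\R^N$ of finite measure and $s\in[0,1]$, and we write $\cH=\cH^s_0(\Omega)$. To treat all orders at once, we put
\[
a(r)=\frac{r^{2s}-1}{s}\quad\text{if }s>0,\qquad a(r)=2\log r\quad\text{if }s=0 .
\]
In both cases $t\mapsto a(\sqrt t)$ is increasing and concave, and
\begin{equation}\label{a-rules}
1+sa(r)=r^{2s},\qquad a'(r)=2r^{2s-1},\qquad a(r\rho)=a(r)+r^{2s}a(\rho).
\end{equation}
Let $A(\zeta)=a(|\zeta|)$ for $\zeta\in\R^{N+1}\setminus\{0\}$. For $p=(q,m)\in\R^N\times[0,\infty)$ we consider the form
\[
Q_p(u)=\int_{\R^N}A(\xi+q,m)\,|\hat u(\xi)|^2\,d\xi,\qquad u\in\cH .
\]
Since $|\hat u|^2\le(2\pi)^{-N}|\Omega|\,\|u\|^2$ and the symbol is locally integrable, $Q_p$ is closed and bounded below. The embedding $\cH\subset L^2(\Omega)$ is compact. Indeed, the restriction of $\hat u$ to a ball is a Hilbert--Schmidt operator on $L^2(\Omega)$, and the symbol tends to infinity. So $Q_p$ defines a self-adjoint operator $H_p$ in $L^2(\Omega)$ with compact resolvent.

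Multiplication by $e^{-iq\cdot x}$ is unitary, maps $\cH$ onto itself, and satisfies $Q_{(q,m)}(e^{-iq\cdot x}u)=Q_{(0,m)}(u)$. Therefore
\begin{equation}\label{gauge}
\text{the eigenvalues $\nu_1(m)\le\nu_2(m)\le\dots$ of $H_{(q,m)}$ do not depend on $q$.}
\end{equation}
Note that $\nu_k(0)=(\lambda_{k,s}-1)/s$ if $s>0$, and $\nu_k(0)=\lambda_{k,L}$ if $s=0$.

\begin{lemma}\label{continuity}
Each function $\nu_k$ is continuous and nondecreasing on $[0,\infty)$, and $\nu_k(m)\ge a(m)$ for $m>0$.
\end{lemma}

\begin{proof}
For $m'>m>0$ we have $A(\xi,m)\ge a(m)$ and, by concavity,
\[
0\le A(\xi,m')-A(\xi,m)\le a(m')-a(m).
\]
The min-max principle gives all assertions except continuity at $0$. As $m\to0^+$, the forms $Q_{(0,m)}$ decrease to $Q_0$, uniformly on the unit sphere of any finite-dimensional subspace of $\cH$. Hence $\nu_k(m)\to\nu_k(0)$.
\end{proof}

The next statement is known, see \cite[Section 3.1]{Fr} and \cite{La,LW}. We include the short argument so as to cover all dimensions and orders.

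\begin{lemma}\label{weyl}
For $\gamma\ge1$,
\[
\sum_k(z-\nu_k(0))_+^\gamma=(1+o(1))\,\frac{|\Omega|}{(2\pi)^N}\int_{\R^N}(z-a(|\xi|))_+^\gamma\,d\xi\qquad\text{as }z\to\infty .
\]
\end{lemma}

\begin{proof}
Let $(u_k)$ be an orthonormal basis of eigenfunctions of $H_0$. By Jensen's inequality, the left side is at most $\int(z-a(|\xi|))_+^\gamma\sum_k|\hat u_k|^2\,d\xi$. By Parseval's identity, $\sum_k|\hat u_k|^2=(2\pi)^{-N}|\Omega|$. This is the upper bound.

Jensen's inequality also gives $Q_0(u)\le a(\|\nabla u\|)$ for $u\in C_c^\infty(\Omega)$ with $\|u\|=1$. Hence $\nu_k(0)\le a(\lambda_{k,1}^{1/2})$. Weyl's law for the Dirichlet Laplacian holds on open sets of finite measure \cite[Chapter 3]{FLW}, and it yields
\[
\#\{k:\nu_k(0)<y\}\ge(1+o(1))(2\pi)^{-N}|\Omega|\,\bigl|\{\xi:a(|\xi|)<y\}\bigr|\qquad\text{as }y\to\infty.
\]
Integration against $\gamma(z-y)_+^{\gamma-1}dy$ gives the lower bound.
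\end{proof}

\section{Second variation of the cubic Riesz mean}\label{sec-second}

In this section we fix $m>0$, $z\in\R$ and a unit vector $e\in\R^{N+1}$. We write $p=(0,m)$, $\nu_j=\nu_j(m)$, $\zeta=(\xi,m)$ and $r=|\zeta|\ge m$. Derivatives of $A$ are evaluated at $\zeta$.

We first check that $H_{p+te}$ depends analytically on $t$. The function $b(w)=a(\sqrt{1+w})$ is holomorphic for $|w|<1$ and vanishes at $0$. By \eqref{a-rules},
\[
A(\zeta+te)-A(\zeta)=r^{2s}b(w),\qquad w=\frac{2t\,\zeta\cdot e+t^2}{r^2}.
\]
For complex $t$ with $|t|\le m/4$ we have $|w|\le\frac{9|t|}{4r}\le\frac9{16}$. So the right side is holomorphic in $t$ and bounded by $C|t|r^{2s-1}$. Since $s\le1$ and $r\ge m$, it is also bounded by $C_m|t|r^s$. Moreover, $\|r^s\hat u\|$ is controlled by the norm of $u$ in $\cH$. Applying this Fourier multiplier and restricting to $\Omega$, we thus obtain a holomorphic family of bounded operators $B(t):\cH\to L^2(\Omega)$. For real $t$,
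\[
H_{p+te}=H_p+B(t)\qquad\text{on the domain of }H_p .
\]
Hence, for small $|t|$, we have a self-adjoint holomorphic family of type (A) in the sense of \cite[Chapter VII]{Ka}, and the following lemma applies. Its standard proof is recalled in the appendix.

\begin{lemma}\label{branches}
Let $n=\#\{j:\nu_j\le z\}$. For small real $t$, the $n$ lowest eigenvalues of $H_{p+te}$ are given, in some order, by real analytic functions $\mu_1(t),\dots,\mu_n(t)$ with $\mu_j(0)=\nu_j$, and all other eigenvalues exceed $z$. There is an orthonormal basis $(u_j)_{j\in\N}$ with $H_pu_j=\nu_ju_j$ such that the numbers
\[
b_{jl}=\int_{\R^N}\partial_eA\;\hat u_j\overline{\hat u_l}\,d\xi,\qquad c_j=\int_{\R^N}\partial_e^2A\;|\hat u_j|^2\,d\xi
\]
satisfy, for $j\le n$,
\[
\mu_j'(0)=b_{jj},\qquad\mu_j''(0)=c_j-2\sum_{l:\,\nu_l\ne\nu_j}\frac{|b_{jl}|^2}{\nu_l-\nu_j},
\]
and $b_{jl}=0$ whenever $l\ne j$ and $\nu_l=\nu_j$.
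\end{lemma}

\begin{lemma}\label{second}
Let $x_j=(z-\nu_j)_+$. For every orthonormal basis $(u_j)$ with $H_pu_j=\nu_ju_j$,
\begin{equation}\label{second-eq}
\frac{d^2}{dt^2}\Big|_{t=0}\operatorname{Tr}(z-H_{p+te})_+^3\le\sum_j\int_{\R^N}\bigl(6x_j(\partial_eA)^2-3x_j^2\,\partial_e^2A\bigr)|\hat u_j|^2\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
The contribution of each eigenspace to the right side is the trace of a quadratic form on that space. It does not depend on the basis, so we may use the basis of Lemma~\ref{branches}. The function $y\mapsto y_+^3$ is of class $C^2$, and the left side equals
\[
\sum_{j\le n}\bigl(6x_j\mu_j'(0)^2-3x_j^2\mu_j''(0)\bigr)=\sum_{j\le n}\Bigl(6x_jb_{jj}^2-3x_j^2c_j+6\sum_{l:\,\nu_l\ne\nu_j}\frac{x_j^2|b_{jl}|^2}{\nu_l-\nu_j}\Bigr).
\]
If $j,l\le n$ and $\nu_j\ne\nu_l$, we combine the terms $(j,l)$ and $(l,j)$, using $|b_{jl}|=|b_{lj}|$ and
\[
\frac{x_j^2}{\nu_l-\nu_j}+\frac{x_l^2}{\nu_j-\nu_l}=x_j+x_l .
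\]
If $j\le n<l$, then $\nu_l-\nu_j>x_j$, so that $x_j^2/(\nu_l-\nu_j)\le x_j$. The left side of \eqref{second-eq} is therefore at most
\[
\sum_{j\le n}\Bigl(6x_j\sum_{l\in\N}|b_{jl}|^2-3x_j^2c_j\Bigr).
\]
The functions $\hat u_l$ are orthonormal in $L^2(\R^N)$. Bessel's inequality gives $\sum_l|b_{jl}|^2\le\int(\partial_eA)^2|\hat u_j|^2\,d\xi$, which finishes the proof.
\end{proof}

\section{Monotonicity with respect to the mass}\label{sec-mass}

We fix $z\in\R$. For $m\ge0$ we put $x_j(m)=(z-\nu_j(m))_+$ and
\[
R(m)=\sum_jx_j(m)^3,\qquad Y(m)=\sum_j\Bigl(6x_j(m)^2\bigl(1+s\nu_j(m)\bigr)-Nx_j(m)^3\Bigr).
\]
Only indices with $\nu_j(0)<z$ contribute. By Lemma~\ref{continuity}, $R$ and $Y$ are continuous on $[0,\infty)$ and vanish for large $m$, and $R$ is nonincreasing. By Lemma~\ref{branches} with $e=e_{N+1}$, we have $R\in C^2(0,\infty)$ and $Y\in C^1(0,\infty)$. Our aim is to show that $Y(0)>0$ if $z>\nu_1(0)$. The key is the following monotonicity formula.

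\begin{prop}\label{monotone}
The function $\Psi(m)=Y(m)+mR'(m)$ is nonincreasing on $(0,\infty)$. In particular, $\Psi\ge0$.
\end{prop}

\begin{proof}
Fix $m>0$ and keep the notation of Section~\ref{sec-second}. Let $\mu_j$ and $u_j$ be given by Lemma~\ref{branches} for $e=e_{N+1}$, and set
\[
w_j=\int_{\R^N}r^{2s-2}|\hat u_j|^2\,d\xi .
\]
By \eqref{a-rules}, the gradient and the Laplacian of $A$ in $\R^{N+1}$ satisfy
\[
\nabla A=2r^{2s-2}\zeta,\qquad|\nabla A|^2=4r^{4s-2},\qquad\Delta A=2(N+2s-1)r^{2s-2}.
\]
The last component of the first identity gives
\begin{equation}\label{feynman}
\mu_j'(0)=2mw_j\qquad\text{for }j\le n .
\end{equation}

We now add the inequalities \eqref{second-eq} for $e=e_1,\dots,e_{N+1}$, all with this basis $(u_j)$. By \eqref{gauge}, the left side vanishes for the first $N$ directions. For the last one it equals $R''(m)$. Thus
\begin{equation}\label{summed}
R''(m)\le\sum_{j\le n}\Bigl(24x_j\int_{\R^N}r^{4s-2}|\hat u_j|^2\,d\xi-6(N+2s-1)x_j^2w_j\Bigr).
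\end{equation}
The function $r^{2s}$ is nondecreasing in $r$, whereas $r^{2s-2}$ is nonincreasing. Chebyshev's integral inequality for the probability measure $|\hat u_j|^2d\xi$ yields
\begin{equation}\label{chebyshev}
\int_{\R^N}r^{4s-2}|\hat u_j|^2\,d\xi\le w_j\int_{\R^N}r^{2s}|\hat u_j|^2\,d\xi=w_j(1+s\nu_j).
\end{equation}
Inserting \eqref{chebyshev} and \eqref{feynman} into \eqref{summed}, we obtain
\begin{equation}\label{mR}
mR''(m)\le\sum_{j\le n}\bigl(12x_j(1+s\nu_j)-3(N+2s-1)x_j^2\bigr)\mu_j'(0).
\end{equation}
On the other hand, differentiating $Y$ and $R$ along the branches $\mu_j$ gives
\begin{align*}
Y'(m)&=\sum_{j\le n}\bigl(-12x_j(1+s\nu_j)+3(N+2s)x_j^2\bigr)\mu_j'(0),\\
R'(m)&=-3\sum_{j\le n}x_j^2\mu_j'(0).
\end{align*}
So the right side of \eqref{mR} equals $-Y'(m)-R'(m)$, which means that $\Psi'(m)\le0$. Since $\Psi$ vanishes for large $m$, it is nonnegative.
\end{proof}

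\begin{thm}\label{cubic}
For every $z>\nu_1(0)$,
\[
N\sum_j(z-\nu_j(0))_+^3<6\sum_j(z-\nu_j(0))_+^2\bigl(1+s\nu_j(0)\bigr).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{continuity} there is $m_0>0$ with $\nu_1(m_0)=z$ and $\nu_1(m)<z$ for $m<m_0$. We apply Lemma~\ref{branches} at $m_0$ with $e=e_{N+1}$. Then $\mu_j(0)=z$ for all $j\le n$, and for small $t$,
\[
\Psi(m_0+t)=\sum_{j\le n}(z-\mu_j(t))_+^2\,\beta_j(t),
\]
where
\[
\beta_j(t)=6(1+s\mu_j(t))-3(m_0+t)\mu_j'(t)-N(z-\mu_j(t)).
\]
By \eqref{feynman},
\[
\beta_j(0)=6\int_{\R^N}(r^{2s}-m_0^2r^{2s-2})|\hat u_j|^2\,d\xi=6\int_{\R^N}|\xi|^2r^{2s-2}|\hat u_j|^2\,d\xi>0 .
\]
For small $t<0$, at least one $\mu_j(t)$ is less than $z$. Hence $\Psi(m_1)>0$ for some $m_1\in(0,m_0)$. Since $R'\le0$, Proposition~\ref{monotone} gives $Y(m)\ge\Psi(m)\ge\Psi(m_1)$ for $0<m<m_1$. Letting $m\to0^+$, we get $Y(0)>0$, which is the claim.
\end{proof}

\section{Failure of the quadratic inequality}\label{sec-counter}

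In this section $N=1$, and $E(u)=\int_\R\log|\xi|\,|\hat u|^2\,d\xi$ is the form of $\frac12\loglap$. For a nondecreasing sequence $\sigma=(\sigma_k)$ we define
\[
\cY(\sigma)=\sum_{k=1}^3(\sigma_4-\sigma_k)(\sigma_4-\sigma_k-2).
\]
This expression is continuous in $\sigma_1,\dots,\sigma_4$ and does not change when a constant is added to all $\sigma_k$. Inequality \eqref{counter-log} says that $\cY(\sigma)>0$ for $\sigma_k=\frac12\lambda_{k,L}$. We first achieve $\cY>0$ for an operator on the circle, then for an interval with a potential, and finally for a perforated interval.

Let $T$ be the self-adjoint operator in $L^2(\R/2\pi\mathbb Z)$ given by
\[
Te^{in\theta}=\tau_{|n|}e^{in\theta},\qquad\tau_n=\sum_{j=1}^n\frac2{2j-1}.
\]
Thus $\tau_0=0$, $\tau_1=2$, $\tau_2=\frac83$, $\tau_3-\tau_1=\frac{16}{15}$ and $\tau_4-\tau_2=\frac{24}{35}$. The eigenvalues $0,2,2,\frac83,\dots$ of $T$ satisfy $\cY=0$.

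\begin{lemma}\label{circle}
Let $U_\eps(\theta)=2\eps\cos2\theta-\frac34\eps^2\cos4\theta$. The eigenvalues $\sigma_k$ of $T+U_\eps$ satisfy $\cY(\sigma)=\frac{13}{12}\eps^2+O(\eps^3)$ as $\eps\to0^+$.
\end{lemma}

\begin{proof}
The operator leaves invariant the four subspaces of even or odd and $\pi$-periodic or $\pi$-antiperiodic functions. In each of them the eigenvalues of $T$ are simple, so nondegenerate perturbation theory applies.

We use the normalized functions $1$, $\sqrt2\cos n\theta$ and $\sqrt2\sin n\theta$. Multiplication by $2\cos2\theta$ has the diagonal entries $1$ at $\cos\theta$ and $-1$ at $\sin\theta$. It couples $1$ to $\cos2\theta$ with entry $\sqrt2$. For $n\ge1$ it couples the frequency $n$ to $n+2$ with entry $1$. Its other entries vanish. On the five lowest modes, multiplication by $-\frac34\cos4\theta$ has the diagonal entries $-\frac38$ at $\cos2\theta$, $\frac38$ at $\sin2\theta$, and $0$ otherwise. Up to errors $O(\eps^3)$, the five lowest eigenvalues are therefore
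\begin{align*}
1:&\quad-\tfrac34\eps^2,\\
\sin\theta,\ \cos\theta:&\quad2\mp\eps-\tfrac{15}{16}\eps^2,\\
\cos2\theta:&\quad\tfrac83+\bigl(\tfrac34-\tfrac{35}{24}-\tfrac38\bigr)\eps^2=\tfrac83-\tfrac{13}{12}\eps^2,\\
\sin2\theta:&\quad\tfrac83+\bigl(-\tfrac{35}{24}+\tfrac38\bigr)\eps^2=\tfrac83-\tfrac{13}{12}\eps^2 .
\end{align*}
With the same error, the differences $\sigma_4-\sigma_k$ are $\frac83-\frac13\eps^2$ and $\frac23\pm\eps-\frac7{48}\eps^2$. Hence
\[
\cY(\sigma)=\Bigl(\frac{16}9-\frac{10}9\eps^2\Bigr)+\Bigl(-\frac{16}9+\frac7{36}\eps^2+2\eps^2\Bigr)+O(\eps^3)=\frac{13}{12}\eps^2+O(\eps^3).\qedhere
\]
\end{proof}

For a bounded open interval $I$ and a real function $V\in C(\overline I)$, let $\sigma_k(I,V)$ be the eigenvalues of the form $E(u)+\int V|u|^2$ on $\cH^0_0(I)$. The next step uses the conformal covariance of the logarithmic Laplacian, which is well known \cite{Be,FKT}. We verify the identity that we need.

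\begin{lemma}\label{line}
There are $I$ and a positive function $V\in C(\overline I)$ with $\cY(\sigma(I,V))>0$.
\end{lemma}

\begin{proof}
Let $\theta=2\arctan x$ and $J(x)=\frac{d\theta}{dx}=\frac2{1+x^2}$. The formula $u(x)=J(x)^{1/2}f(\theta)$ defines a unitary map from $L^2(-\pi,\pi)$ onto $L^2(\R)$. Let $\gamma_0$ be Euler's constant. For $u\in C_c^\infty(\R)$, the integral representation in \cite[Theorem 1.1]{CW} reads
\[
\tfrac12\loglap u(x)=\lim_{\delta\to0^+}\Bigl(\bigl(\log\tfrac1\delta-\gamma_0\bigr)u(x)-\frac12\int_{|y-x|>\delta}\frac{u(y)}{|x-y|}\,dy\Bigr).
\]
From $1-\cos nt=2\sin\frac t2\sum_{j=1}^n\sin(j-\frac12)t$ we also get
\[
Tf(\theta)=\frac12\int_{-\pi}^{\pi}\frac{f(\theta)-f(\theta')}{|e^{i\theta}-e^{i\theta'}|}\,d\theta' .
\]
If $\theta'=2\arctan y$, then $|e^{i\theta}-e^{i\theta'}|=(J(x)J(y))^{1/2}|x-y|$, and
\[
\frac12\int_{|y-x|>\delta}\frac{d\theta'}{|e^{i\theta}-e^{i\theta'}|}=\log\frac4{\delta J(x)}+o(1)\qquad\text{as }\delta\to0^+.
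\]
Changing variables, we obtain $\frac12\loglap u=J^{1/2}\bigl(Tf+(\log J-\gamma_0-\log4)f\bigr)$.

Fix $\eps$ so small that the eigenvalues of $T+U_\eps$ satisfy $\cY>0$. Put $V(x)=U_\eps(\theta)-\log J(x)+c$, with $c$ so large that $V>0$ on $\R$. Then
\[
E(u)+\int_\R V|u|^2\,dx=\langle(T+U_\eps)f,f\rangle+(c-\gamma_0-\log4)\|f\|^2 .
\]
Smooth functions vanishing near $\theta=\pi$ are dense in $H^{1/4}(\R/2\pi\mathbb Z)$, and hence in the form domain of $T$. By the min-max principle, $\sigma_k((-\rho,\rho),V)$ converges as $\rho\to\infty$ to the $k$-th eigenvalue of $T+U_\eps$ plus a constant independent of $k$. It suffices to take $I=(-\rho,\rho)$ with $\rho$ large.
\end{proof}

Finally we replace the potential by small holes. This is the effect found by Cioranescu and Murat \cite{CM} for the Laplacian, here with a logarithmic scaling.

\begin{lemma}\label{holes}
Let $I$ be a bounded open interval and let $V\in C(\overline I)$ be positive. There are sets $\Omega_n\subset I$, each a finite union of open intervals with disjoint closures, such that $\frac12\lambda_{k,L}(\Omega_n)\to\sigma_k(I,V)$ for every $k$.
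\end{lemma}

\begin{proof}
For large $n$, divide $I$ into $n$ intervals $I_i$ of length $h=|I|/n$ with midpoints $y_i$. Let $S_n$ be the union of the closed intervals with midpoints $y_i$ and lengths $hV(y_i)/\log n$, and let $\Omega_n=I\setminus S_n$.

\emph{Upper bound.} Let $u\in C_c^\infty(I)$ and $g_n=u1_{S_n}$. Then $(\log n)\|g_n\|^2\to\int V|u|^2$. The functions $g_n$ are uniformly bounded and have total variation $O(n)$. Hence $\|g_n(\cdot+t)-g_n\|^2\le C\min\{n|t|,1\}$, and
\[
\int_\R|\xi|^{1/2}|\hat g_n|^2\,d\xi=C'\int_\R\frac{\|g_n(\cdot+t)-g_n\|^2}{|t|^{3/2}}\,dt\le C''\sqrt n .
\]
We use $\log|\xi|\le\log K+2(|\xi|/K)^{1/2}$ with $K=n\log n$ and find that $E(g_n)\le\int V|u|^2+o(1)$. Since $\langle\loglap u,g_n\rangle\to0$, it follows that
\[
E(u-g_n)\le E(u)+\int_IV|u|^2\,dx+o(1),\qquad\|u-g_n\|=\|u\|+o(1).
\]
The errors are uniform on the unit sphere of any finite-dimensional subspace of $C_c^\infty(I)$. The function $u-g_n$ has finite energy and vanishes outside the Lipschitz set $\Omega_n$, so it belongs to $\cH^0_0(\Omega_n)$ by \cite[Theorem 3.1]{CW}. The min-max principle gives $\limsup_n\frac12\lambda_{k,L}(\Omega_n)\le\sigma_k(I,V)$.

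\emph{Lower bound.} Suppose that $u_n\in\cH^0_0(\Omega_n)$ is bounded in $\cH^0_0(I)$ and converges to $u$ in $L^2$. We claim that
\begin{equation}\label{liminf}
\liminf_{n\to\infty}E(u_n)\ge E(u)+\int_IV|u|^2\,dx .
\end{equation}
Fix $\eta\in(0,1)$, let $K=n^{1-\eta}$, and define $v_n$ by $\hat v_n=1_{\{|\xi|\le K\}}\hat u_n$. Since $u_n$ vanishes on $S_n$,
\[
E(u_n)\ge E(v_n)+(\log K)\|u_n-v_n\|^2\ge E(v_n)+(1-\eta)(\log n)\int_{S_n}|v_n|^2\,dx .
\]
We have $v_n\to u$ in $L^2(\R)$, and $\hat u_n\to\hat u$ uniformly. By Fatou's lemma, $\liminf_nE(v_n)\ge E(u)$. The means of $|v_n|^2$ over $S_n\cap I_i$ and over $I_i$ differ by at most $2\int_{I_i}|v_nv_n'|$. Since $\|v_n'\|\le K\|u_n\|$, we get
\[
(\log n)\int_{S_n}|v_n|^2\,dx=\sum_iV(y_i)\int_{I_i}|v_n|^2\,dx+O(hK)\longrightarrow\int_IV|u|^2\,dx .
\]
Letting $\eta\to0$ proves \eqref{liminf}.

Now choose a subsequence along which $\lambda_{k,L}(\Omega_n)$ tends to its lower limit, and take $k$ orthonormal eigenfunctions for the $k$ lowest eigenvalues of $\Omega_n$. By the upper bound they are bounded in $\cH^0_0(I)$. Along a further subsequence they converge in $L^2$ to an orthonormal system in $\cH^0_0(I)$. We apply \eqref{liminf} to their linear combinations and conclude from the min-max principle that $\sigma_k(I,V)\le\liminf_n\frac12\lambda_{k,L}(\Omega_n)$.
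\end{proof}

\section{Completion of the proofs}\label{sec-completion}

For $s>0$ we write $\alpha=\frac N{2s}$.

\begin{proof}[Proof of Theorem~\ref{main}]
For $s=0$, Theorem~\ref{cubic} is \eqref{main-log} with $\gamma=3$. For $s>0$ we replace $z$ by $(z-1)/s$ and use $1+s\nu_k(0)=\lambda_{k,s}$. This gives \eqref{main-frac} with $\gamma=3$.

To pass to $\gamma>3$ we integrate in the spectral parameter, as in \cite{AL}. With the Beta function $\mathrm B$ and $l\in\{2,3\}$,
\[
\int_{-\infty}^z(z-y)^{\gamma-4}(y-\lambda)_+^l\,dy=\mathrm B(\gamma-3,l+1)\,(z-\lambda)_+^{\gamma-3+l},
\]
and $\mathrm B(\gamma-3,4)=\frac3\gamma\mathrm B(\gamma-3,3)$. This proves (i) and (ii).

We have $R_{\gamma,s}'=\gamma R_{\gamma-1,s}$ and $\sum_k(z-\lambda_{k,s})_+^{\gamma-1}\lambda_{k,s}=zR_{\gamma-1,s}-R_{\gamma,s}$. So (i) and (ii) can be written as
\begin{equation}\label{ode}
(\gamma+\alpha)R_{\gamma,s}(z)<zR_{\gamma,s}'(z),\qquad\tfrac N2R_{\gamma,L}(z)<R_{\gamma,L}'(z).
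\end{equation}
The Weyl terms satisfy the same relations with equality. Together with Lemma~\ref{weyl}, this gives (iii). It also shows, by Lemma~\ref{weyl} for the orders $\gamma$ and $\gamma-1$, that the quotient of the two sides of \eqref{main-frac} or of \eqref{main-log} tends to $1$ as $z\to\infty$. Hence (iv) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
By Lemmas~\ref{line} and \ref{holes}, the set $\Omega=\Omega_n$ satisfies \eqref{counter-log} for large $n$. This set is bounded and has Lipschitz boundary, so \eqref{expansion} applies. After division by $s^2$, the two sides of \eqref{counter-frac} converge as $s\to0^+$ to the corresponding sides of \eqref{counter-log}. Thus \eqref{counter-frac} holds for small $s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-growth}]
(i) We adapt an argument of Harrell and Hermi \cite{HH}. Let $n(z)=\#\{i:\lambda_{i,s}<z\}$. By \eqref{ode} and H\"older's inequality, for $z>\lambda_{1,s}$,
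\[
\frac{3+\alpha}{3z}R_{3,s}(z)\le R_{2,s}(z)\le R_{3,s}(z)^{2/3}n(z)^{1/3}.
\]
Put $z_0=(1+\frac3\alpha)\bar\lambda_{j,s}$. Jensen's inequality gives
\[
R_{3,s}(z_0)\ge j(z_0-\bar\lambda_{j,s})^3=j\Bigl(\frac{3z_0}{3+\alpha}\Bigr)^3 .
\]
By Theorem~\ref{main}(iii) we conclude that, for $z\ge z_0$,
\[
n(z)\ge\Bigl(\frac{3+\alpha}{3z}\Bigr)^3\Bigl(\frac z{z_0}\Bigr)^{3+\alpha}R_{3,s}(z_0)\ge j\Bigl(\frac z{z_0}\Bigr)^\alpha .
\]
If $\lambda_{k+1,s}\le z_0$, there is nothing to prove. Otherwise we take $z=\lambda_{k+1,s}$ and use $n(z)\le k$.

For $\loglap$ the same steps give $n(z)\ge(\frac N6)^3R_{3,L}(z)$. With $z_0=\bar\lambda_{j,L}+\frac6N$, they yield $n(z)\ge je^{N(z-z_0)/2}$ for $z\ge z_0$, and the second bound follows.

(ii) By the Cauchy--Schwarz inequality and \eqref{ode}, for $z>\lambda_{1,s}$,
\[
R_{2,s}^2\le R_{1,s}R_{3,s}<\frac{3z}{3+\alpha}R_{1,s}R_{2,s}.
\]
Hence $\alpha R_{2,s}<3(zR_{1,s}-R_{2,s})$, which is the claim. In the same way $R_{2,L}<\frac6NR_{1,L}$ for $z>\lambda_{1,L}$.

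(iii) Integrating \eqref{main-frac} with $\gamma=3$ against $e^{-tz}dz$, we obtain
\[
\alpha\sum_ke^{-t\lambda_{k,s}}<t\sum_k\lambda_{k,s}e^{-t\lambda_{k,s}} .
\]
So the derivative of the function in question is negative.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-mass}]
Up to an increasing affine change of variable, the eigenvalues $\Lambda_k(\Omega)$ are the numbers $\nu_k(m)=\nu_k(m;\Omega)$, with $s=0$ in the logarithmic case. By scaling and \eqref{a-rules},
\[
\nu_k(m;t\Omega)=t^{-2s}\nu_k(tm;\Omega)+a(1/t).
\]
Along a branch from Lemma~\ref{branches}, the derivative of this expression at $t=1$ is $m\mu_k'(0)-2(1+s\nu_k(m))$. Consequently,
\[
\frac d{dt}\Big|_{t=1}t^{-N}\sum_k(z-\nu_k(m;t\Omega))_+^3=Y(m)+mR'(m)\ge0
\]
by Proposition~\ref{monotone}. Applying this to every dilate of $\Omega$ completes the proof.
\end{proof}

\appendix
\section{On derivatives of eigenvalue branches}

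We prove Lemma~\ref{branches}. Write $H(t)=H_p+B(t)$. By Rellich's theorem for self-adjoint holomorphic families of type (A) with compact resolvent \cite[Theorem VII.3.9]{Ka}, the eigenvalues $\nu_1,\dots,\nu_n$ continue to real analytic eigenvalues $\mu_j(t)$ of $H(t)$, with orthonormal eigenfunctions $u_j(t)$ that are real analytic in $L^2(\Omega)$. Since $\nu_{n+1}>z\ge\nu_n$, continuity shows that for small $t$ these are the $n$ lowest eigenvalues and that the others exceed $z$. We complete $u_j=u_j(0)$, $j\le n$, to an orthonormal basis of eigenfunctions of $H_p$.

For large $c$ we have $u_j(t)=(\mu_j(t)+c)(H(t)+c)^{-1}u_j(t)$. So $u_j(t)$ is analytic in the graph norm of $H_p$ as well, and we may differentiate the eigenvalue equation twice at $t=0$:
\begin{gather*}
(H_p-\nu_j)u_j'+(B'-\mu_j')u_j=0,\\
(H_p-\nu_j)u_j''+2(B'-\mu_j')u_j'+(B''-\mu_j'')u_j=0 .
\end{gather*}
Here $\langle B'u_j,u_l\rangle=b_{jl}$ and $\langle B''u_j,u_j\rangle=c_j$. Pairing the first equation with $u_l$ gives
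\[
(\nu_l-\nu_j)\langle u_j',u_l\rangle=\mu_j'\delta_{jl}-b_{jl}.
\]
Hence $\mu_j'=b_{jj}$, and $b_{jl}=0$ if $l\ne j$ and $\nu_l=\nu_j$. In particular, $(B'-\mu_j')u_j$ is orthogonal to the eigenspace of $\nu_j$. Pairing the second equation with $u_j$ and using Parseval's identity, we obtain
\[
\mu_j''=c_j+2\langle u_j',(B'-\mu_j')u_j\rangle=c_j-2\sum_{l:\,\nu_l\ne\nu_j}\frac{|b_{jl}|^2}{\nu_l-\nu_j}.
\]

\end{document}
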